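\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\cc}{char}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\fa}{\mathfrak a}

\title{A short proof of Kurihara's formulas for\\ the dual of the class groups of CM-fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

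\begin{document}
\maketitle

\begin{abstract}
Let $K/k$ be an abelian CM-extension. Kurihara deduced from the equivariant Tamagawa number conjecture a formula for the Fitting ideal of the dual of the minus $T$-ray class group of $K$, and proved its Iwasawa theoretic analogue when $\mu=0$. We give short proofs of both results. They rest on one presentation of the dual class group, read off from the localization triangle at the ramified primes. The first result then follows from one determinant computation, and the second from a passage to the limit and Wiles' theorem.
\end{abstract}

\section{Introduction}

Since Stickelberger's theorem, the values of $L$-functions at $s=0$ have been expected to govern class groups as Galois modules, and Fitting ideals give this expectation an exact form. Let $K$ be a CM-field, finite and abelian over a totally real field $k$. Greither \cite{Gr} computed the Fitting ideal of the Pontryagin dual of the minus class group of $K$ from the equivariant Tamagawa number conjecture (eTNC), under a condition on the roots of unity in $K$.

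Kurihara \cite{Ku} removed this condition by passing to the $T$-ray class group $Cl_K^T$, and obtained two main results. The first is that eTNC for $K/k$ identifies the Fitting ideal of the minus part of $(Cl_K^T)^\vee$, away from $2$, with a Stickelberger ideal \cite[Corollary 3.7]{Ku}. The second is the corresponding formula over the cyclotomic $\ZZ_p$-extension, assuming $\mu=0$ and not eTNC \cite[Theorem 4.4]{Ku}. We reprove both, under the same hypotheses, as Corollary \ref{MainCor} and Theorem \ref{MainIw}. Dasgupta and Kakde \cite{DK} have since proved the first formula unconditionally by means of Hilbert modular forms, and the minus part of eTNC is now known away from $2$ \cite{BBDS,DKS}. Our proofs use none of these results, nor the equivariant main conjecture of \cite{GP}.

The proof in \cite{Ku} builds Tate sequences from id\`eles, fundamental classes, the local modules of Gruenberg and Weiss, and a large auxiliary set of primes. It converts eTNC into a statement about all intermediate fields and all admissible sets of primes. It then compares bases over $K$ with bases over the field cut out by each character. Atsuta and Kataoka \cite{AK} recast the algebraic part of this argument in terms of shifted Fitting ideals, but they quote the sequences and the determinant computation from \cite{Ku}.

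We dispense with all these steps by working with the complex in which eTNC is stated. This complex maps to a two-term complex at each ramified prime, and the fibre of the map is the class group. Our main point is that the map can be made a coordinate projection in degree one (Lemma \ref{normal}). After this, the relations of the dual class group and the rows of the matrix in eTNC are all scalar multiples of the rows of one square matrix $\xi$. The scalars are the generators of Kurihara's local factors in the first case, and the leading terms of the Euler factors in the second. In particular, trivial zeros require no change of field.

Some of the ideas come from earlier work. Burns, Kurihara and Sano remark without proof, in the introduction of \cite{BKS}, that their complexes can replace the Tate sequences in Greither's argument. That a ramified prime contributes two rationally proportional relations is an idea of \cite{Gr}, also basic to \cite{Ku}. Taking limits of Fitting ideals along the cyclotomic tower follows Greither and Kurihara \cite{GK}.

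In \S\ref{sec2} we recall the localization triangle and derive the presentation. In \S\ref{sec3} we express the Fitting ideal by $\det\xi$ and evaluate $\det\xi$ by eTNC. In \S\ref{sec4} we treat the cyclotomic $\ZZ_p$-extension.

\section{A presentation of the dual of the $T$-class group}\label{sec2}

\subsection{The localization triangle}

Put $G=\Gal(K/k)$, fix an odd prime $p$, and put $R=\ZZ_p[G]^-$. Let $S_\infty$ be the set of infinite primes of $k$, and $T$ a finite set of finite primes unramified in $K$. Below, $S$ and $S'$ denote finite sets of primes of $k$ which contain $S_\infty$ and are disjoint from $T$. We write $(\OO_{K,S}^T)^\times$ for the group of $S$-units of $K$ congruent to $1$ at the primes above $T$, and $Cl_{K,S}^T$ for the ray class group of $\OO_{K,S}$ modulo the product of these primes. We drop $S$ when $S=S_\infty$. Let $X_{K,S}$ be the group of formal sums of primes above $S$ with integer coefficients of sum zero.

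We assume that $(\OO_K^T)^\times$ has no $p$-torsion, and study
$$A=Cl_K^T\otimes_{\ZZ[G]}R .$$
\emph{Galois groups act on duals by $(\sigma f)(x)=f(\sigma x)$.} The action in \cite{Ku} is the contragredient one, so the formulas there are the images of ours under the involution $\sigma\mapsto\sigma^{-1}$.

For a finite prime $v$ of $k$, let $I_v\subset G_v$ be the inertia and decomposition groups, and $\FF_v\in G_v$ a lift of Frobenius. For a subgroup $H$ put $N_H=\sum_{\sigma\in H}\sigma$, and put $e_v=N_{I_v}/\#I_v$. We define $R_v=R\otimes_{\ZZ[G]}\ZZ[G/I_v]$ and the complex
$$L_v=\bigl[\,R_v\xrightarrow{\ 1-\FF_v^{-1}\ }R_v\,\bigr]$$
in degrees $0$ and $1$. Finally, let
$$D_S=R\Gamma_T((\OO_{K,S})_{\mathcal W},\mathbb G_m)\otimes_{\ZZ[G]}R$$
be the minus $p$-part of the complex of \cite[\S2.2]{BKS}. It is defined whether or not $S$ contains the ramified primes.

\begin{Proposition}[{\cite[Proposition 2.4 and Remark 2.7]{BKS}}]\label{BKSprop}
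{\rm(1)} The complex $D_S$ is acyclic outside degrees $0$ and $1$. One has $H^0(D_S)=(\OO_{K,S}^T)^\times\otimes_{\ZZ[G]}R$ and an exact sequence
$$0\longrightarrow Cl_{K,S}^T\otimes_{\ZZ[G]}R\longrightarrow H^1(D_S)\longrightarrow X_{K,S}\otimes_{\ZZ[G]}R\longrightarrow0 .$$
If $S$ contains the primes ramified in $K$, then $D_S$ is perfect.\\
{\rm(2)} For $S\subset S'$ there is an exact triangle $D_S\to D_{S'}\to\bigoplus_{v\in S'\setminus S}L_v\to$.
\end{Proposition}

In \cite{BKS} the triangle is written before taking linear duals. It is the localization triangle for the compactly supported cohomology of $\ZZ$ and the open subscheme $\Spec\OO_{K,S'}$ of $\Spec\OO_{K,S}$, so ramification over $k$ plays no role in it. Its third term is the Weil group cohomology of the residue fields of the removed primes. This gives $L_v$, because $G/I_v$ permutes the geometric points above $v$ simply transitively and Frobenius acts on them as $\FF_v$.

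The maps on cohomology are the usual ones; we need them only in \S\ref{secdet}. Fix a prime $w$ above $v$. The map to $H^0(L_v)$ is induced by the valuations,
\begin{equation}\label{H0}
u\longmapsto\sum_{\sigma\in G/I_v}\ord_{\sigma w}(u)\,\sigma ,
\end{equation}
since local class field theory pairs an unramified character $\phi$ with $u\in K_w^\times$ to give $\phi({\rm Frob}_w)\ord_w(u)$. The map to $H^1(L_v)=R\otimes_{\ZZ[G]}\ZZ[G/G_v]$ is induced by the projection of $X_{K,S'}$ to the primes above $v$,
\begin{equation}\label{H1}
\sum_{w'}n_{w'}w'\longmapsto\sum_{\sigma\in G/G_v}n_{\sigma w}\,\sigma .
\end{equation}
For the sign convention, see Remark \ref{sign}.

Now fix a finite set $\Sigma$ of finite primes, disjoint from $T$ and containing those ramified in $K$, and put $S=S_\infty\cup\Sigma$. Since $K$ is a CM-field and $(\OO_K^T)^\times$ has no $p$-torsion, both $(\OO_K^T)^\times$ and $X_{K,S_\infty}$ vanish after tensoring with $R$. Hence $D_{S_\infty}\simeq A[-1]$, and we have an exact triangle
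\begin{equation}\label{triangle}
A[-1]\longrightarrow D_S\longrightarrow\bigoplus_{v\in\Sigma}L_v\longrightarrow .
\end{equation}

\subsection{A homomorphism $\psi$}

For an $R$-module $M$ we write $M^*=\Hom_R(M,R)$.

\begin{Lemma}\label{normal}
The complex $D_S$ is represented by a homomorphism $\psi:P\to Q$ of free $R$-modules of the same finite rank, with the following property. We have $Q=R^{E}$ for an index set $E\supset\Sigma$, and the second arrow of \eqref{triangle} is a map of complexes whose $v$-component is induced by some $\beta_v\in P^*$ in degree $0$, and by the $v$-th coordinate of $Q$ in degree $1$.
\end{Lemma}

\begin{proof}
By Proposition \ref{BKSprop} (1) we can represent $D_S$ by a complex $P\to Q$ of finitely generated modules, with $Q$ free and $P$ of finite projective dimension. As $H^0(D_S)$ is $\ZZ_p$-free, so is $P$, and therefore $P$ is projective. By Dirichlet's unit theorem it has the same rank as $Q$. It is thus free, $R$ being semilocal.

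The second arrow of \eqref{triangle} is now given by a map of complexes. Lift its two components to $\beta:P\to R^\Sigma$ and $\alpha:Q\to R^\Sigma$, and let $(b_v)$ be the standard basis of $R^\Sigma$. By \eqref{triangle} the map on $H^1$ is surjective. So $R^\Sigma$ is generated by $\alpha(Q)$ and the elements
$$(1-\FF_v^{-1})b_v,\qquad(\sigma-1)b_v\qquad(v\in\Sigma,\ \sigma\in I_v).$$
For each of these elements, add a summand $R\xrightarrow{1}R$ to $P\to Q$. On this summand, let $\alpha(1)$ be the element in question, and let $\beta(1)$ be $b_v$ for the first type and $0$ for the second. We still have a map of complexes to $\bigoplus L_v$. It represents the same morphism, because the new summands are contractible. Now $\alpha$ is surjective, and its kernel is stably free, hence free. So $\alpha$ is a coordinate projection in a suitable basis of $Q$.
\end{proof}

Let $\psi_i\in P^*$ $(i\in E)$ be the coordinates of $\psi$. For $v\in\Sigma$, the maps $\psi_v$ and $(1-\FF_v^{-1})\beta_v$ agree after projection to $R_v$. Hence
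\begin{equation}\label{cong}
e_v\psi_v=(1-\FF_v^{-1})e_v\beta_v\quad\text{in }P^*\otimes\QQ_p .
\end{equation}

\begin{Proposition}\label{pres}
The Pontryagin dual $A^\vee$ is isomorphic to the quotient of $P^*$ by the submodule generated by the $\psi_i$ $(i\in E)$ and the $N_{I_v}\beta_v$ $(v\in\Sigma)$.
\end{Proposition}

\begin{proof}
Taking the mapping fibre in \eqref{triangle}, we see that $A[-1]$ is represented by a complex of free $\ZZ_p$-modules
$$P\xrightarrow{\ (\psi,\beta)\ }Q\oplus\bigoplus_{v\in\Sigma}R_v\longrightarrow\bigoplus_{v\in\Sigma}R_v$$
in degrees $0,1,2$. The kernel $W$ of the second map is a direct summand of the middle term over $\ZZ_p$, and $0\to P\to W\to A\to0$ is exact. On $R$-modules the functors $\Hom_{\ZZ_p}(-,\ZZ_p)$ and $(-)^*$ are isomorphic. Hence
$$A^\vee\simeq\Ext^1_{\ZZ_p}(A,\ZZ_p)\simeq\Coker(W^*\to P^*)=\Coker\Bigl(Q^*\oplus\bigoplus_{v\in\Sigma}R_v^*\to P^*\Bigr).$$
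It remains to note that $R_v^*=R^{I_v}=N_{I_v}R$.
\end{proof}

\section{Fitting ideals}\label{sec3}

\subsection{The local factors and a homomorphism $\xi$}

Define elements of $P^*\otimes\QQ_p$ by
$$\xi_v=(1-e_v)\psi_v+e_v\beta_v\quad(v\in\Sigma),\qquad\xi_i=\psi_i\quad(i\in E\setminus\Sigma).$$
We fix an $R$-basis of $P$ and regard the $\xi_i$ as the rows of a square matrix $\xi$ over $\QQ_p[G]^-$. By \eqref{cong} we have, for $v\in\Sigma$,
\begin{equation}\label{rows}
\psi_v=(1-e_v\FF_v^{-1})\,\xi_v,\qquad N_{I_v}\beta_v=N_{I_v}\,\xi_v .
\end{equation}
The two scalars generate Kurihara's local factor
$$U_v=(N_{I_v},\,1-e_v\FF_v^{-1})\ZZ[G]\subset\QQ[G].$$
For $J\subset\Sigma$ we put $N_J=\prod_{v\in J}N_{I_v}$ and
$$d_J=N_J\prod_{v\in\Sigma\setminus J}(1-e_v\FF_v^{-1})\cdot\det\xi .$$

\begin{Theorem}\label{T1}
Each $d_J$ lies in $N_JR$, and
$$\Fitt_R(A^\vee)=\sum_{J\subset\Sigma}d_JR=\Bigl(\prod_{v\in\Sigma}U_v\Bigr)(\det\xi)R .$$
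\end{Theorem}

\begin{proof}
We compute the maximal minors of the presentation in Proposition \ref{pres}. By \eqref{rows}, a minor containing both rows $\psi_v$ and $N_{I_v}\beta_v$ is zero. Any other maximal minor has exactly one row for each $i\in E$. So it is obtained from $\psi$ by replacing $\psi_v$ with $N_{I_v}\beta_v$ for the $v$ in some subset $J$. This minor lies in $N_JR$, and it equals $d_J$ by \eqref{rows}.
\end{proof}

\subsection{The equivariant Tamagawa number conjecture and $\det\xi$}\label{secdet}

From now on we assume, as in \cite{Ku}, that $(\OO_K^T)^\times$ is torsion free. We identify $\CC$ with $\CC_p$. For a character $\chi$ of $G$, let $L(s,\chi)$ be the primitive $L$-function, and put
\begin{align*}
L_T(s,\chi)&=L(s,\chi)\prod_{v\in T}\bigl(1-\chi(\FF_v)N(v)^{1-s}\bigr),\\
L_{S,T}(s,\chi)&=L_T(s,\chi)\prod_{v\in\Sigma}\bigl(1-\chi(e_v\FF_v)N(v)^{-s}\bigr).
\end{align*}
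Let $L^*_{S,T}(0,\chi)$ be the leading coefficient of the latter at $s=0$. By the theorem of Siegel and Klingen there is $\omega^T\in\QQ[G]$ with $\chi(\omega^T)=L_T(0,\chi^{-1})$ for all $\chi$. This value is nonzero for odd $\chi$. The Stickelberger ideal is
$$\Theta^T(K)=\Bigl(\prod_{v}U_v\Bigr)\omega^T,$$
where $v$ runs over the finite primes ramified in $K$.

Like \cite{Ku}, we take eTNC in the form of \cite[Conjecture 3.6]{BKS}. It says that the trivialization defined by the Dirichlet regulator $\lambda(u)=-\sum_w\log|u|_w\,w$ carries some basis of the determinant module of $R\Gamma_T((\OO_{K,S})_{\mathcal W},\mathbb G_m)$ to the equivariant leading term. In terms of $\psi$, its minus $p$-part reads as follows.

For an odd character $\chi$, let the subscript $\chi$ denote base change along $\chi:R\to\CC_p$. The regulator gives an isomorphism $\lambda:\Ker\psi_\chi\to\Coker\psi_\chi$. Choose a linear map $\tilde\lambda_\chi:P_\chi\to Q_\chi$ which induces $\lambda$ and vanishes on some complement of $\Ker\psi_\chi$. The determinant of $\psi_\chi+\tilde\lambda_\chi$ is independent of this choice. The assertion is that there exists $\eta\in R^\times$ with
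\begin{equation}\label{eTNC}
\det(\psi_\chi+\tilde\lambda_\chi)=\chi(\eta)\,L^*_{S,T}(0,\chi^{-1})\quad\text{for all odd }\chi .
\end{equation}

\begin{Theorem}\label{T2}
The minus $p$-part of eTNC for $K/k$ holds if and only if $\det\xi\in\omega^TR^\times$.
\end{Theorem}

\begin{proof}
Fix an odd $\chi$ and put $V=\{v\in\Sigma:\chi(G_v)=1\}$. For $v\in\Sigma$, the leading coefficient of $1-\chi(e_v\FF_v^{-1})N(v)^{-s}$ at $s=0$ is
$$c_v=\begin{cases}\log N(v)&\text{if }v\in V,\\ \chi(1-e_v\FF_v^{-1})&\text{if }v\notin V.\end{cases}$$
Thus $L^*_{S,T}(0,\chi^{-1})=\chi(\omega^T)\prod_{v\in\Sigma}c_v$.

The complex $(L_v)_\chi$ is $\CC_p\xrightarrow{0}\CC_p$ for $v\in V$, and is acyclic otherwise. Since $A$ is finite, \eqref{triangle} shows that $(\beta_v)_{v\in V}$ identifies $\Ker\psi_\chi$ with $\CC_p^V$, and that the coordinates indexed by $V$ identify $\Coker\psi_\chi$ with $\CC_p^V$. For $w$ above $v$ we have
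$$-\log|u|_w=[G_v:I_v]\,\ord_w(u)\log N(v).$$
So, by \eqref{H0} and \eqref{H1}, the $v$-th coordinate of $\lambda$ is $\log N(v)\,\beta_v$. We may therefore take for $\tilde\lambda_\chi$ the matrix with rows $\log N(v)\,(\beta_v)_\chi$ for $v\in V$ and all other rows zero.

For $v\in V$ we have $(\psi_v)_\chi=0$ and $(\beta_v)_\chi=(\xi_v)_\chi$. Together with \eqref{rows}, this shows that the $v$-th row of $\psi_\chi+\tilde\lambda_\chi$ is $c_v(\xi_v)_\chi$ for every $v\in\Sigma$. The remaining rows are those of $\xi_\chi$. Hence
$$\det(\psi_\chi+\tilde\lambda_\chi)=\chi(\det\xi)\prod_{v\in\Sigma}c_v ,$$
and \eqref{eTNC} says exactly that $\det\xi=\eta\,\omega^T$.
\end{proof}

\begin{Corollary}\label{MainCor}
If eTNC holds for $K/k$, then
$$\Fitt_{\ZZ[1/2][G]^-}\Bigl(\bigl((Cl_K^T\otimes\ZZ[1/2])^-\bigr)^\vee\Bigr)=\bigl(\Theta^T(K)\otimes\ZZ[1/2]\bigr)^- .$$
\end{Corollary}

\begin{proof}
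Both sides are finitely generated $\ZZ[1/2]$-submodules of $\QQ[G]^-$. By Theorems \ref{T1} and \ref{T2}, with $\Sigma$ the set of ramified finite primes, they agree after tensoring with $\ZZ_p$ for every odd $p$.
\end{proof}

\begin{Remark}\label{sign}
The relative sign of \eqref{H0} and \eqref{H1} is a normalization, the same for all $K$ and $w$. One can confirm without tracing conventions that it is the one used in eTNC. By Proposition \ref{BKSprop} (2), adding an unramified prime $v$ to $S$ multiplies the trivialized determinant module by
$$1-\FF_v^{-1}\pm\log N(v)\,N_{G_v}/\#G_v ,$$
where $+$ corresponds to our normalization. The leading term is multiplied by the expression with $+$. The ratio of the two expressions is $1-2N_{G_v}/\#G_v$, which in general is not in $R$. So only our sign is compatible with the validity of eTNC for $k=\QQ$ and every $S$ (see \cite{BG} and \cite[\S3]{BKS}).
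\end{Remark}

\section{Cyclotomic $\ZZ_p$-extensions}\label{sec4}

In this section we do not assume eTNC. Let $K_n$ be the layers of the cyclotomic $\ZZ_p$-extension $K_\infty/K$, and put $\Lambda^-=\ZZ_p[[\Gal(K_\infty/k)]]^-$. Let $\Sigma$ be the set of finite primes ramified in $K_\infty/k$, and $\Sigma_0$ the subset of those not above $p$. As in \cite{Ku}, the set $T$ is disjoint from $\Sigma$. Since $T$ is nonempty and prime to $p$, the group $(\OO_{K_n}^T)^\times$ has no $p$-torsion, so Theorem \ref{T1} applies to $K_n/k$ and $\Sigma$.

We write $R_n$, $A_n$, $I_{v,n}$, $d_{J,n}$ for the objects attached to $K_n$. We fix Frobenius lifts $\FF_v\in\Gal(K_\infty/k)$ and use their images at each level. For $v\in\Sigma_0$, the inertia group $I_v\subset\Gal(K_\infty/k)$ maps isomorphically onto every $I_{v,n}$, and $1-\FF_v^{-1}$ is a nonzero divisor of $\Lambda^-$. Our object is
$$Y=\bigl(\varinjlim A_n\bigr)^\vee=\varprojlim A_n^\vee .$$
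With $\kappa(w)$ denoting the residue fields of $K_\infty$, there is an exact sequence
\begin{equation}\label{Tseq}
0\to\mu_{p^\infty}(K_\infty)\to\Bigl(\bigoplus_{w\mid T}\kappa(w)^\times\otimes\ZZ_p\Bigr)^-\to\varinjlim A_n\to\varinjlim(Cl_{K_n}\otimes\ZZ_p)^-\to0 .
\end{equation}
The dual of the last term is pseudo-isomorphic to the usual minus Iwasawa module \cite[Theorem 11]{Iw}. In particular, $Y$ is a finitely generated torsion $\Lambda^-$-module.

\begin{Lemma}\label{limit}
There is an element $d\in\Lambda^-$ such that
$$\Fitt_{\Lambda^-}(Y)=\Bigl(\prod_{v\in\Sigma_0}\Bigl(1,\frac{N_{I_v}}{1-\FF_v^{-1}}\Bigr)\Bigr)d .$$
\end{Lemma}

\begin{proof}
The maps $A_n\to A_m$ for $m\ge n$ are injective. Indeed, the minus $p$-part of $(\OO_{K_m}^T)^\times$ is zero. So, on minus $p$-parts, a divisor of $K_n$ which is trivial in $A_m$ has a unique generator congruent to $1$ above $T$, and by uniqueness this generator is fixed by $\Gal(K_m/K_n)$. Hence the maps $Y\to A_n^\vee$ are surjective.

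Lift each $d_{J,n}$ to $\Lambda^-$. By compactness, along some sequence of $n$ these lifts converge for every $J\subset\Sigma$. Call the limits $d_{J,\infty}$. Let $\fa$ be an open ideal of $\Lambda^-$. Then $\fa Y$ is open in $Y$. So for large $n$ the kernels of $\Lambda^-\to R_n$ and $Y\to A_n^\vee$ lie in $\fa$ and $\fa Y$, and $Y/\fa Y\simeq A_n^\vee/\fa A_n^\vee$. Fitting ideals commute with base change, so Theorem \ref{T1} gives
$$\Fitt_{\Lambda^-}(Y)+\fa=\sum_{J\subset\Sigma}d_{J,\infty}\Lambda^-+\fa .$$
All ideals of $\Lambda^-$ are closed, and hence the $d_{J,\infty}$ generate $\Fitt_{\Lambda^-}(Y)$.

Suppose that $J$ contains a prime $v$ above $p$. Since $d_{J,n}\in N_{I_{v,n}}R_n$, its image in a fixed $R_m$ is divisible by $\#I_{v,n}/\#I_{v,m}$. This number tends to $0$ in $\ZZ_p$ as $n\to\infty$, so $d_{J,\infty}=0$. If instead $J\subset\Sigma_0$, the definition of $d_{J,n}$ gives
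$$d_{J,n}\prod_{v\in J}(1-\FF_v^{-1})=N_J\,d_{\emptyset,n},$$
and this identity passes to the limit. The lemma follows with $d=d_{\emptyset,\infty}$.
\end{proof}

It remains to identify $d$. By Deligne--Ribet and Cassou-Nogu\`es, there is $\theta=\theta_{K_\infty}^T\in\Lambda^-$ whose value at each odd character $\rho$ of finite order is $L_{S,T}(0,\rho^{-1})$, where $S=S_\infty\cup\Sigma$.

Write $\Gal(K_\infty/k)=H\times\Gamma$ with $H$ finite and $\Gamma\simeq\ZZ_p$. An odd character $\chi$ of $H$ induces a homomorphism $\chi:\Lambda^-\to\Lambda_\chi=\ZZ_p[\chi][[\Gamma]]$, and we put $Y_\chi=Y\otimes_{\Lambda^-}\Lambda_\chi$. We call an element of $\Lambda_\chi$ \emph{prime to $p$} if it is not divisible by a uniformizer of $\ZZ_p[\chi]$. For $v\in\Sigma_0$ the element $\chi(1-\FF_v^{-1})$ is prime to $p$, because $\FF_v$ has infinite order.

If $\mu=0$ for $K_\infty/K$, the main conjecture proved by Wiles \cite[Theorems 1.2 and 1.4]{Wi} says that $\chi(\theta)$ is prime to $p$ and that
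\begin{equation}\label{MC}
(\chi(\theta))=\cc_{\Lambda_\chi}(Y_\chi)\prod_{v\in\Sigma_0,\ \chi(I_v)=1}\chi(1-\FF_v^{-1}).
\end{equation}
This is the usual $T$-modified form of his theorem. The product consists of the Euler factors omitted from $\theta$. The second term of \eqref{Tseq} accounts for the factors at $T$, and the first for the pole at the Teichm\"uller character. Wiles compares $\mu$-invariants for $\chi$ of order prime to $p$. This suffices, because $Y$ is finitely generated over $\ZZ_p$ and the reduction of $\chi(\theta)$ modulo a uniformizer depends only on the prime-to-$p$ part of $\chi$.

\begin{Theorem}\label{MainIw}
If $\mu=0$ for $K_\infty/K$, then
$$\Fitt_{\Lambda^-}(Y)=\Bigl(\prod_{v\in\Sigma_0}\Bigl(1,\frac{N_{I_v}}{1-\FF_v^{-1}}\Bigr)\Bigr)\theta_{K_\infty}^T .$$
\end{Theorem}

\begin{proof}
Apply $\chi$ to Lemma \ref{limit} and take greatest common divisors over the factorial ring $\Lambda_\chi$. The left side gives $\cc_{\Lambda_\chi}(Y_\chi)$. On the right, the factor at $v$ gives $\chi(1-\FF_v^{-1})^{-1}$ if $\chi(I_v)=1$, since $\chi(N_{I_v})=\#I_v$ and $\chi(1-\FF_v^{-1})$ are coprime. Otherwise $\chi(N_{I_v})=0$ and the factor gives $1$. Comparing with \eqref{MC}, we get $(\chi(d))=(\chi(\theta))$ for all odd $\chi$. Thus $d$ and $\theta$ generate the same ideal of $\Lambda^-[1/p]$, and all $\chi(d)$ and $\chi(\theta)$ are prime to $p$.

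We conclude by a standard argument. Write $\Lambda^-/p=B[[t]]$ with $B=\mathbb F_p[H]^-$. The elements $d$ and $\theta$ are nonzero in $(B/\mathfrak m)[[t]]$ for each maximal ideal $\mathfrak m$ of $B$. So they are units of the Artinian ring $B((t))$, and hence nonzero divisors of $\Lambda^-/p$. It follows that $\Lambda^-/(d)$ and $\Lambda^-/(\theta)$ have no $p$-torsion. Therefore
$$d\Lambda^-=\Lambda^-\cap d\Lambda^-[1/p]=\Lambda^-\cap\theta\Lambda^-[1/p]=\theta\Lambda^- ,$$
and Lemma \ref{limit} gives the theorem.
\end{proof}

\begin{Remark}
Theorem \ref{T1} and Lemma \ref{limit} are unconditional. The hypotheses eTNC and $\mu=0$ serve only to identify the single elements $\det\xi$ and $d$. For an equivariant main conjecture without the hypothesis $\mu=0$, based on \cite{DK}, see Gambheera and Popescu \cite{GaP}.
\end{Remark}

\end{document}
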